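# Supersymmetry from the heterotic equations of motion near a Calabi–Yau threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a rigidity theorem for the generalized scalar curvature of heterotic supergravity near a Calabi–Yau threefold, with no assumption on the gauge group or the gauge field. As an application, the equations of motion are equivalent at large radius to the Hull–Strominger system, provided that the tangent connection satisfies a finite-dimensional normalization. On complete intersections in projective space, such as the quintic, no normalization is needed.

## 1. Introduction

The equations of motion of heterotic supergravity were identified by Garcia-Fernandez [GF1] with the vanishing of the generalized Ricci tensor on a transitive Courant algebroid. The unknowns are a metric $g$, a three-form $H$, a dilaton $\phi$, a gauge connection $A$ and a connection $\theta$ on the tangent bundle. One motivation for that work was the first order system of Hull and Strominger [Hu, St], which expresses supersymmetry in dimension six. By a theorem of Ivanov [Iv] (see also [FIUV, GF2]), a solution of this system for which $\theta$ is an instanton solves the equations of motion. The present work is about the converse: when is a solution of the second order equations supersymmetric?

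Without fluxes there is a classical answer. Ricci-flat deformations of a metric with a parallel spinor keep the spinor [Wa]. More strongly, Dai, Wang and Wei [DWW] proved that on a simply connected manifold every nearby metric of nonnegative scalar curvature has a parallel spinor.

In the heterotic case, the action has been written as a combination of squares of supersymmetry conditions by Cardoso, Curio, Dall'Agata and Lüst [CCDL] and by Held, Lüst, Marchesano and Martucci [HLMM]. A spinorial version appears in [CMTW]. These formulae do not answer the question, because two of the squares have the wrong sign: those of the Dirac operator and of the curvature of $\theta$. Indeed, [HLMM] finds non-supersymmetric vacua, to first order in $\alpha'$, on torus bundles over K3 surfaces. Near a Kähler metric, supersymmetric solutions were constructed in [LY, AG, CPY], and recently in dimension seven in [CGMT]. As far as we know, it was open whether there are other solutions in this regime.

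Our main result, Theorem 5.1, controls both negative squares near any Calabi–Yau threefold $(X,g_0)$. It states that
$$
\int_X \mathrm{GS}\,|\epsilon|^2e^{-2\phi}\,\mathrm{vol}_g+\tfrac12\|\nabla^+\epsilon\|^2+\alpha'\|F_A\cdot\epsilon\|^2\le 0,
$$
where $\mathrm{GS}$ is the generalized scalar curvature and $\epsilon$ is the ground state of the cubic Dirac operator. Thus the vacuum energy is nonnegative, and the scalar inequality $\mathrm{GS}\geq0$ forces an integrable complex structure, a conformally balanced metric and a Hermite–Yang–Mills gauge field. The gauge field is arbitrary. It need not be close to an instanton or have bounded curvature, and the constants do not depend on the gauge group.

Some hypothesis on $\theta$ is unavoidable (Remark 5.3). We take $\theta$ to be an $SU(3)$-connection satisfying a weak form of its own field equation. We also ask that its *modulus*, an element of $H^1(\operatorname{End}TX)$, vanishes. This removes the deformations of $\theta$ that are regarded as unphysical in string theory [OS]. The second condition is superfluous when the pair $(X,TX)$ has unobstructed deformations.

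In Section 2 we recall the equations and two spinorial identities. In Section 3 we estimate the lowest Dirac eigenvalue. There is no index theorem to use in dimension six, and we use instead the closedness of the reference Kähler form. In Section 4 we estimate the curvature of $\theta$ by deformation theory. Section 5 contains the main theorem, a version for the Hull connection, and a global criterion for manifolds with nonzero $\hat A$-genus.

The six-dimensional results are local: they say nothing about solutions far from a Kähler metric. They also use the dilaton equation, at least as the inequality $\mathrm{GS}\ge0$. We do not exclude generalized Ricci-flat metrics with $\mathrm{GS}<0$.

## 2. Generalized scalar curvature and spinors

In this section we fix conventions and prove the two identities used in the rest of the paper.

### 2.1. The equations

Let $M$ be a closed connected spin manifold. Let $P_T$ and $P_{YM}$ be principal bundles with compact structure groups, whose Lie algebras carry positive definite invariant inner products. Fix $\alpha'>0$.

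A *configuration* is a smooth tuple $(g,H,\phi,\theta,A)$. Here $g$ is a Riemannian metric, $H\in\Omega^3(M)$, $\phi\in C^\infty(M)$, and $\theta$, $A$ are connections on $P_T$, $P_{YM}$. Their curvatures $R$, $F$ are required to satisfy the Bianchi identity
$$
dH=\alpha'\big(\langle R\wedge R\rangle-\langle F\wedge F\rangle\big).\tag{2.1}
$$
In the language of [GF1], this is an admissible metric on a transitive Courant algebroid, together with the torsion-free generalized connection selected by $\phi$.

Let $\{e_k\}$ be a local orthonormal frame and write $i_k=i_{e_k}$. The forms $e^{k_1}\wedge\dots\wedge e^{k_p}$ with increasing indices are orthonormal. For a two-form $B$ with values in a bundle with connection, put
$$
Y(B)=d^*B+2i_{\nabla\phi}B-B\lrcorner H,\qquad B\lrcorner H=\sum_{k<l}B_{kl}H(e_k,e_l,\cdot).
$$
With our normalizations, the condition $\mathrm{GRic}=0$ reads
$$
\begin{gathered}
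\mathrm{Ric}^g+2\nabla^gd\phi-\tfrac14H\circ H+\alpha'(R\circ R-F\circ F)=0,\\
d^*(e^{-2\phi}H)=0,\qquad Y(F)=0,\qquad Y(R)=0.
\end{gathered}\tag{2.2}
$$
Here $H\circ H=\sum_{k,l}H(\cdot,e_k,e_l)^{\otimes2}$ and $F\circ F=\sum_k\langle i_kF\otimes i_kF\rangle$. The generalized scalar curvature is
$$
\mathrm{GS}=S^g+4\Delta\phi-4|d\phi|^2-\tfrac12|H|^2+\alpha'(|R|^2-|F|^2),\qquad \Delta=\operatorname{tr}\nabla d .
$$
It is constant on solutions of (2.2) (see [GF1, §5.2]). The equations of motion are (2.2) together with the dilaton equation $\mathrm{GS}=0$.

### 2.2. Two identities

Clifford multiplication satisfies $e_k\cdot e_k=-1$, so that $e\cdot\beta=e\wedge\beta-i_e\beta$. Forms of degree $1,2,5,6$ act skew-symmetrically on spinors, and forms of degree $3,4$ act symmetrically. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of the measure $d\mu=e^{-2\phi}\mathrm{vol}_g$. Define
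$$
\nabla^+_k\epsilon=\nabla^g_k\epsilon+\tfrac14(i_kH)\cdot\epsilon,\qquad
\mathcal D\epsilon=D^g\epsilon+\tfrac14H\cdot\epsilon-d\phi\cdot\epsilon .
$$
Then $\mathcal D=e^{\phi}D^{1/3}e^{-\phi}$, where $D^{1/3}=D^g+\frac14H$ is the cubic Dirac operator. Hence $\mathcal D$ is self-adjoint for $d\mu$. Moreover
$$
\sum_ke_k\cdot\nabla^+_k\epsilon=\mathcal D\epsilon+\big(d\phi+\tfrac12H\big)\cdot\epsilon.\tag{2.3}
$$
By (2.3), the *Killing spinor equations* can be written as
$$
\nabla^+\epsilon=0,\qquad \mathcal D\epsilon=0,\qquad F\cdot\epsilon=0,\qquad R\cdot\epsilon=0.\tag{2.4}
$$

The first identity is the Lichnerowicz formula of the theory (cf. [CMTW]).

**Lemma 2.1.** *For any configuration and any spinor $\epsilon$,*
$$
4\|\mathcal D\epsilon\|^2=4\|\nabla^+\epsilon\|^2+\alpha'\|F\cdot\epsilon\|^2-\alpha'\|R\cdot\epsilon\|^2+\int_M\mathrm{GS}\,|\epsilon|^2d\mu .
$$

*Proof.* Bismut's formula [Bi], in the form given in [AF], is
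$$
(D^{1/3})^2=(\nabla^+)^*\nabla^++\tfrac14\big(S^g-\tfrac12|H|^2\big)+\tfrac14dH .
$$
Apply it to $e^{-\phi}\epsilon$ and integrate against $e^{-\phi}\epsilon$. An integration by parts gives
$$
\int_M|\nabla^+(e^{-\phi}\epsilon)|^2\mathrm{vol}_g=\|\nabla^+\epsilon\|^2+\int_M(\Delta\phi-|d\phi|^2)|\epsilon|^2d\mu .
$$
A two-form satisfies $\beta\cdot\beta=\beta\wedge\beta-|\beta|^2$. Therefore (2.1) yields
$$
\langle dH\cdot\epsilon,\epsilon\rangle=\alpha'(|R|^2-|F|^2)|\epsilon|^2+\alpha'(|F\cdot\epsilon|^2-|R\cdot\epsilon|^2).
$$
Adding the terms proves the statement. ∎

The second identity is the usual integrability condition for the gaugino equation, with all error terms kept. Twisted versions of $\mathcal D$ are denoted by the same letter.

**Lemma 2.2.** *Let $B$ be a covariantly closed two-form with values in a bundle with connection. Then*
$$
\mathcal D(B\cdot\epsilon)=B\cdot\mathcal D\epsilon-2\sum_k(i_kB)\cdot\nabla^+_k\epsilon+Y(B)\cdot\epsilon .
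$$

*Proof.* Since $e_k\cdot B=B\cdot e_k-2i_kB$ and $B$ is closed,
$$
D^g(B\cdot\epsilon)=d^*B\cdot\epsilon+B\cdot D^g\epsilon-2\sum_k(i_kB)\cdot\nabla^g_k\epsilon .
$$
Substitute $\nabla^g_k=\nabla^+_k-\frac14i_kH$ in the last sum. The result then follows from the algebraic identities $[d\phi,B]=-2i_{\nabla\phi}B$ and
$$
[H,B]=-2\sum_k i_kB\wedge i_kH,\qquad \sum_k(i_kB)\cdot(i_kH)=\sum_k i_kB\wedge i_kH-2B\lrcorner H .\qquad∎
$$

## 3. The ground state near a Calabi–Yau metric

In this section we control the first of the two negative squares. Let $(X,J_0,g_0)$ be a compact Ricci-flat Kähler threefold with holonomy $SU(3)$, unit volume and Kähler form $\omega_0$. We consider configurations on $X$ such that
$$
\|g-g_0\|_{C^4}+\|H\|_{C^4}+\|\phi\|_{C^4}<\delta.\tag{3.1}
$$
The number $\delta$ will be decreased finitely many times. Constants $C$ and $O(\cdot)$ depend only on $(X,g_0)$ and, in Section 4, on the inner product of $\mathfrak{su}(3)$. They never depend on $\alpha'$, $P_{YM}$ or $A$. We fix a Hölder exponent $a\in(0,1)$.

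### 3.1. The lowest eigenvalue

We use the real spinor bundle $S$, of rank eight. The spinor bundles of $g$ and $g_0$ are identified through the symmetric isometry between the two metrics.

The volume element $j=e_1\cdots e_6$ is a parallel orthogonal complex structure on $S$. It anticommutes with forms of odd degree, and hence with $\mathcal D$. A nonzero spinor $\epsilon$ at a point gives an orthogonal decomposition
$$
S=\mathbb R\epsilon\oplus\mathbb Rj\epsilon\oplus TX\cdot\epsilon .
$$
The parallel spinors of $g_0$ form a $j$-invariant plane. In a unitary frame, $e_1e_2$, $e_3e_4$ and $e_5e_6$ all act as $-j$ on this plane, so $\omega_0$ acts as $-3j$.

**Lemma 3.1.** *Counted with multiplicity, $\mathcal D$ has exactly two eigenvalues in a fixed neighbourhood of zero. They are $\pm w$, with $0\le w\le C\delta$. If $\mathcal D\epsilon=w\epsilon$ and $\|\epsilon\|=1$, there is a $g_0$-parallel spinor $\epsilon_0$ such that*
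$$
\|\epsilon-\epsilon_0\|_{C^{3,a}}+\|\epsilon-\epsilon_0\|_{H^4}\le C\delta .
$$

*Proof.* The kernel of $D^{g_0}$ is the plane of parallel spinors, and $\mathcal D-D^{g_0}$ is a first order operator whose coefficients are $O(\delta)$ in $C^3$. The first claim follows from perturbation theory and $\mathcal Dj=-j\mathcal D$. For the second, let $\epsilon_0$ be the projection of $\epsilon$ to the kernel of $D^{g_0}$, and apply elliptic estimates to
$$
D^{g_0}(\epsilon-\epsilon_0)=(D^{g_0}-\mathcal D)\epsilon+w\epsilon .\qquad∎
$$

We call $\epsilon$ the *ground state*, and write $\psi=\nabla^+\epsilon$. Note that $|\epsilon|=1+O(\delta)$. The next proof is in the spirit of Kirchberg's eigenvalue estimate [Ki], although $g$ need not be Kähler or even Hermitian.

**Proposition 3.2.** *We have $w^2\le\frac34\|\psi\|^2$. Consequently*
$$
\int_X\mathrm{GS}\,|\epsilon|^2d\mu+\|\psi\|^2+\alpha'\|F\cdot\epsilon\|^2\le\alpha'\|R\cdot\epsilon\|^2.\tag{3.2}
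$$

*Proof.* Apply Lemma 2.2 to the closed form $B=\omega_0$, and take the $L^2$ product with $j\epsilon$. The term $Y(\omega_0)\cdot\epsilon$ lies in $TX\cdot\epsilon$, so it drops out pointwise. Since $\mathcal D(j\epsilon)=-wj\epsilon$, we obtain
$$
w\,(\omega_0\cdot\epsilon,j\epsilon)=\sum_k\big((i_k\omega_0)\cdot\psi_k,\,j\epsilon\big).
$$
The left-hand side equals $(-3+O(\delta))w$. We have $\sum_k|i_k\omega_0|^2=6+O(\delta)$, so the right-hand side has absolute value at most $(\sqrt6+O(\delta))\|\psi\|$. Thus $w^2\le(\frac23+O(\delta))\|\psi\|^2$. Inequality (3.2) now follows from Lemma 2.1. ∎

### 3.2. The almost complex structure

The ground state defines an $SU(3)$-structure. Its almost complex structure $J$ is given by
$$
(JZ)\cdot\epsilon=Z\cdot j\epsilon .
$$
It depends only on the plane spanned by $\epsilon$ and $j\epsilon$, and hence only on $(g,H)$. By Lemma 3.1, $\|J-J_0\|_{C^{3,a}}\le C\delta$. We write its Nijenhuis tensor as
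$$
n(\bar Z_1,\bar Z_2)=[\bar Z_1,\bar Z_2]^{1,0},\qquad \bar Z_1,\bar Z_2\in\Gamma(T^{0,1}_J).
$$

**Lemma 3.3.** *We have $\|n\|\le C\|\psi\|$.*

*Proof.* The connection $\nabla^+$ has torsion $H$. Expressing the bracket through it gives $|n|\le C(|\nabla^+J|+|H^{0,3}|)$, and $|\nabla^+J|\le C|\psi|$ by the definition of $J$.

The $SU(3)$-invariant part of a three-form is its component of type $(3,0)+(0,3)$. This component is determined by the two numbers $\langle H\cdot\epsilon,\epsilon\rangle$ and $\langle H\cdot\epsilon,j\epsilon\rangle$. Pairing (2.3) with $\epsilon$ and $j\epsilon$ kills the term in $d\phi$ and gives $|H^{0,3}|\le C(|\psi|+w)$. We conclude by Proposition 3.2. ∎

## 4. The tangent connection

In this section we bound the right-hand side of (3.2) by a multiple of $\alpha'\|\psi\|^2$. Let $V=T^{1,0}X$, let $P_T$ be its $SU(3)$-bundle of frames, and let $\theta_0$ be the Levi-Civita connection of $g_0$. Under the isometry of §3.1, a connection $\theta$ on $P_T$ is a $g$-metric connection on $TX$. We assume
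$$
\|\theta-\theta_0\|_{C^4}<\delta.\tag{4.1}
$$
The operators $\bar\partial$ and $\bar\partial^*$, the Green operator $G$ and the harmonic projection $\mathbf p$ are those of $(g_0,\theta_0)$. We identify $T_J^{1,0}$ with $V$, and $\Lambda^{0,q}_J$ with $\Lambda^{0,q}X$, by projection. Put
$$
r=R\cdot\epsilon,\qquad \rho=R^{0,2}_J\in\Omega^{0,2}(\operatorname{End}_0V).
$$
The two-forms annihilating $\epsilon$ are those in the Lie algebra $\mathfrak{su}(3)$ of its stabilizer. If $R^\perp$ is the component of $R$ orthogonal to this subalgebra, then $r=R^\perp\cdot\epsilon$ and $\rho=(R^\perp)^{0,2}_J$. Pointwise,
$$
|\rho|\le C|R^\perp|\le C|r|.\tag{4.2}
$$

### 4.1. The Yang–Mills equation

Let $\mathcal K\subset\Omega^1(\operatorname{ad}P_T)$ be the finite-dimensional space of forms whose $(0,1)$-part for $J_0$ is harmonic.

**Definition 4.1.** The connection $\theta$ is *transversally Yang–Mills* if $Y(R)=d_\theta\zeta+\kappa$ for some $\zeta\in\Omega^0(\operatorname{ad}P_T)$ and $\kappa\in\mathcal K$.

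This holds in particular for solutions of (2.2).

**Proposition 4.2.** *If $\theta$ is transversally Yang–Mills, then $\|r\|\le C(\|\psi\|+\|\mathbf p\rho\|)$.*

*Proof.* Let $D_0$ be the Dirac operator of $(g_0,\theta_0)$ on $S\otimes\operatorname{ad}P_T$, and let $\Pi$ be the projection to its kernel. After complexification, $D_0=\sqrt2(\bar\partial+\bar\partial^*)$ on $\Omega^{0,*}(\operatorname{End}_0V)$. The real structure exchanges even and odd degrees. As the holonomy is irreducible, there are no harmonic forms in degrees $0$ and $3$. Also, $\kappa\cdot\epsilon_0\in\ker D_0$ for $\kappa\in\mathcal K$.

Put $\tilde r=r-\epsilon\otimes\zeta$. Two-forms act skew-symmetrically, so $|\tilde r|^2=|r|^2+|\epsilon|^2|\zeta|^2$. Lemma 2.2 gives
$$
\mathcal D\tilde r=w\tilde r-2\sum_k(i_kR)\cdot\psi_k+\kappa\cdot\epsilon .
$$
The curvature $R$ is bounded, $w=O(\delta)$, and the coefficients of $\mathcal D-D_0$ are $O(\delta)$. Hence
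$$
\|D_0\tilde r-\kappa\cdot\epsilon_0\|\le C\|\psi\|+C\delta(\|\tilde r\|_{H^1}+\|\kappa\|).
$$
The two terms on the left are orthogonal for $g_0$, so each of them is bounded by a multiple of the right-hand side. Combining this with the elliptic estimate for $D_0$ and absorbing the terms with $\delta$, we obtain
$$
\|\tilde r\|_{H^1}\le C(\|\psi\|+\|\Pi\tilde r\|).\tag{4.3}
$$

It remains to estimate $\Pi\tilde r$. Pointwise,
$$
\tilde r=R^\perp\cdot_{g_0}\epsilon_0-\epsilon_0\otimes\zeta+O(\delta)|\tilde r| .
$$
The section $\epsilon_0\otimes\zeta$ has degrees $0$ and $3$, so $\Pi$ annihilates it. The section $R^\perp\cdot_{g_0}\epsilon_0$ is real, so its projection is determined by its component of degree two. That component is a bounded constant multiple of $(R^\perp)^{0,2}_{J_0}=\rho+O(\delta)|r|$. Therefore
$$
\|\Pi\tilde r\|\le C\|\mathbf p\rho\|+C\delta\|\tilde r\| ,
$$
and the statement follows from (4.3). ∎

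We are left with the finite-dimensional obstruction $\mathbf p\rho$. Our goal is the estimate
$$
\|\mathbf p\rho\|\le C\|n\|+C\delta\|\rho\|,\tag{4.4}
$$
which we prove in two situations.

### 4.2. Connections with vanishing modulus

The bundle $T^{1,0}_J$ has the canonical Cauchy–Riemann operator $\bar\partial^J_{\bar Z}Z'=[\bar Z,Z']^{1,0}$. Let $\theta^{0,1}$ be the $(0,1)$-part of $\theta$ with respect to $J$. For an automorphism $u$ of $V$, set
$$
b(u)=u\circ\theta^{0,1}\circ u^{-1}-\bar\partial^J\in\Omega^{0,1}(\operatorname{End}V).
$$
Then $\|b(\mathrm{Id})\|_{C^{2,a}}\le C\delta$. At the reference data, the linearization of $u\mapsto\bar\partial^*b(u)$ is $-\bar\partial^*\bar\partial$, whose kernel is $\mathbb C\,\mathrm{Id}$. By the implicit function theorem there is a solution of $\bar\partial^*b(u)=0$ near the identity, unique up to a constant factor. It can be normalized so that
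$$
\|u-\mathrm{Id}\|_{C^{3,a}}+\|b(u)\|_{C^{2,a}}\le C\delta .
$$

**Definition 4.3.** The *modulus* of $\theta$ is $m(\theta)=\mathbf p\,b(u)\in H^1(X,\operatorname{End}V)$, for this $u$.

If $(V,\theta^{0,1})$ is isomorphic to $(T^{1,0}_J,\bar\partial^J)$, then $m(\theta)=0$. Indeed, an isomorphism solves a linear equation $\bar\partial u=O(\delta)(u,\nabla u)$. By elliptic estimates, a constant multiple of it is close to the identity, and it has $b(u)=0$. In particular, the modulus vanishes for Chern connections on the holomorphic tangent bundle of $J$.

**Remark 4.4.** At $\theta_0$, the Jacobi operator of the Yang–Mills functional has kernel $\mathcal K$ in Coulomb gauge, and the derivative of $m$ is an isomorphism on $\mathcal K$. So for given $(g,H,\phi)$, Definition 4.1 and the condition $m(\theta)=0$ determine $\theta$ near $\theta_0$, up to gauge. They amount to eliminating $\theta$ as an auxiliary field. This is not used in the proofs.

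**Proposition 4.5.** *If $m(\theta)=0$, then (4.4) holds. Moreover, $b=b(u)$ satisfies $\|b\|\le C(\|n\|+\|\rho\|)$.*

*Proof.* Let $\nabla'=u\circ\theta\circ u^{-1}-b$. This is a connection with $(0,1)$-part $\bar\partial^J$. Let $\rho'$ be the $(0,2)$-part of its curvature for $J$. The Jacobi identity gives
$$
\begin{aligned}
\rho'(\bar Z_1,\bar Z_2)Z={}&[n(\bar Z_1,\bar Z_2),Z]^{1,0}-\nabla'_{n(\bar Z_1,\bar Z_2)}Z\\
&-n(\bar Z_1,[\bar Z_2,Z]^{0,1})+n(\bar Z_2,[\bar Z_1,Z]^{0,1}).
\end{aligned}
$$
In local frames this is a first order linear expression in $n$, with coefficients bounded in $C^1$. Hence $\|\rho'\|_{H^{-1}}\le C\|n\|$. Furthermore,
$$
u\rho u^{-1}=\rho'+(d^{\nabla'}b)^{0,2}_J+b\wedge b=\rho'+\bar\partial b+Lb,
$$
where $L$ is a first order operator whose coefficients are $O(\delta)$ in $C^1$. Thus $\|Lb\|_{H^{-1}}\le C\delta\|b\|$.

We have $\bar\partial^*b=0$ and $\mathbf pb=0$, so $b=\bar\partial^*G\bar\partial b$ and $\|b\|\le C\|\bar\partial b\|_{H^{-1}}$. This gives the bound on $b$. Finally, apply $\mathbf p$ to the last displayed equation. Since $\mathbf p\bar\partial b=0$,
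$$
\|\mathbf p\rho\|\le C\|n\|+C\delta(\|b\|+\|\rho\|),
$$
and (4.4) follows. ∎

### 4.3. Unobstructed deformations

Let $P^c$ be the $SL(3,\mathbb C)$-bundle of frames of $V$, and let
$$
0\to\operatorname{End}_0V\to\mathcal A\to T^{1,0}X\to0
$$
be its Atiyah sequence. We say that $(X,TX)$ is *unobstructed* if the Kodaira–Spencer map of some holomorphic deformation of the pair $(X,P^c)$, over a complex manifold, is onto $H^1(X,\mathcal A)$.

We use Kuranishi theory for pairs [Ku, Hua, CS] in the following form. Invariant almost complex structures on $P^c$ that are standard on the fibres and close to the given one correspond to small $\xi\in\Omega^{0,1}(\mathcal A)$. The Nijenhuis tensor is represented by
$$
\mathrm{MC}(\xi)=\bar\partial\xi+\tfrac12[\xi,\xi].
$$
For each small harmonic $s$, the Kuranishi equation has a solution $\xi_s$ with $\bar\partial^*\xi_s=0$, $\mathbf p\xi_s=s$ and $\|\xi_s\|_{C^1}\le C|s|$. The locus where $\mathrm{MC}(\xi_s)=0$ is the base of a complete family. Hence, in the unobstructed case, $\mathrm{MC}(\xi_s)=0$ for all small $s$.

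**Proposition 4.6.** *If $(X,TX)$ is unobstructed, then (4.4) holds for every $\theta$ satisfying (4.1).*

*Proof.* Lift $J$ to the horizontal spaces of $\theta$. This gives an invariant almost complex structure on $P^c$ with $\|\xi\|_{C^3}\le C\delta$. Split $\mathcal A=T^{1,0}X\oplus\operatorname{End}_0V$ using $\theta_0$. Computing brackets of horizontal lifts, we find
$$
\mathrm{MC}(\xi)=(n,-\rho)+O(\delta)(|n|+|\rho|).\tag{4.5}
$$

We first fix the gauge, as in [Ku]. A small section $v$ of $\mathcal A$ exponentiates to an automorphism $\Phi_v$ of $P^c$, covering a diffeomorphism of $X$. Pull-back by $\Phi_v$ changes $\xi$ into $\xi+\bar\partial v+Q(\xi,v)$, where $Q(\xi,0)=0$. The map $v\mapsto Q(\xi,v)$ is Lipschitz from $C^{2,a}$ to $C^{1,a}$, with constant $O(\|\xi\|_{C^3}+\|v\|_{C^{2,a}})$. We can therefore solve $v=-G\bar\partial^*(\xi+Q(\xi,v))$ by contraction. The new structure $\xi'$ satisfies
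$$
\bar\partial^*\xi'=0,\qquad \|\xi'\|_{C^1}+\|v\|_{C^{2,a}}\le C\delta .
$$

Write $\mathrm{MC}(\xi')=(n_1,-\rho_1)$, and let $\gamma\in\Omega^{0,2}(\operatorname{End}_0V)$ be harmonic of unit norm. The Nijenhuis tensor is natural under $\Phi_v$. Use (4.5), and change variables in the $L^2$ product so that $\Phi_v$ acts on the smooth form $\gamma$. This gives
$$
\begin{gathered}
\|n_1\|\le C\|n\|+C\delta\|\rho\|,\qquad \|\rho_1\|\le C(\|n\|+\|\rho\|),\\
|(\rho_1-\rho,\gamma)|\le C\delta(\|n\|+\|\rho\|).
\end{gathered}\tag{4.6}
$$

Now let $s=\mathbf p\xi'$ and $\nu=\xi'-\xi_s$. Then $\bar\partial^*\nu=0$ and $\mathbf p\nu=0$, so $\|\nu\|_{H^1}\le C\|\bar\partial\nu\|$. As $\mathrm{MC}(\xi_s)=0$, we have
$$
\mathrm{MC}(\xi')=\bar\partial\nu+\tfrac12[\xi'+\xi_s,\nu].
$$
The last term has norm at most $C\delta\|\nu\|_{H^1}$. Therefore
$$
\|\mathrm{MC}(\xi')-\bar\partial\nu\|\le C\delta\|\mathrm{MC}(\xi')\|.\tag{4.7}
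$$

Write $\nu=(\tau,\beta)$. Then $\bar\partial\nu=(\bar\partial\tau,\ \bar\partial\beta+\ell(\tau))$, where $\ell$ is contraction with the curvature of $\theta_0$. A deformation of $X$ carries its tangent bundle with it, so $H^1(\mathcal A)\to H^1(T^{1,0}X)$ is onto. Equivalently, $\ell$ maps closed forms to exact forms. The form $\tau-\bar\partial^*G\bar\partial\tau$ is closed, and so
$$
|(\bar\partial\beta+\ell(\tau),\gamma)|=|(\ell(\bar\partial^*G\bar\partial\tau),\gamma)|\le C\|\bar\partial\tau\|,
$$
where the products are taken with respect to $g_0$. With (4.7), this gives
$$
|(\rho_1,\gamma)|\le C\|n_1\|+C\delta\|\rho_1\| .
$$
Estimate (4.4) now follows from (4.6). ∎

The next statement says that all deformations of the tangent bundle of a complete intersection are polynomial. For the quintic this is well known (cf. [Huy]). We include a proof for completeness.

**Proposition 4.7.** *Let $X\subset\mathbb P^q$ be a smooth Calabi–Yau threefold which is a complete intersection of hypersurfaces $Q_l=0$ of degrees $d_l\ge2$. Then $(X,TX)$ is unobstructed.*

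*Proof.* Write $T=T^{1,0}X$, $U=T\mathbb P^q|_X$ and $N=\bigoplus_l\mathcal O_X(d_l)$, so that $0\to T\to U\to N\to0$. Recall that $X$ is projectively normal and that $H^1(\mathcal O_X(k))=H^2(\mathcal O_X(k))=0$ for all $k$.

We claim that $\operatorname{Ext}^1(T,U)=0$. By the Euler sequence, it suffices to show that $H^1(T^*(1))=0$ and that $H^2(T^*)\to H^2(T^*(1))^{q+1}$ is injective.

The dual Euler sequence gives $H^1(U^*(1))=0$. The conormal sequence then gives $H^1(T^*(1))=0$. Next, the Euler sequence gives $H^1(U(k))=0$, so $H^0(N(k))\to H^1(T(k))$ is onto for every $k$. Multiplication by the coordinates, $H^0(N(-1))^{q+1}\to H^0(N)$, is also onto. Hence so is $H^1(T(-1))^{q+1}\to H^1(T)$. The required injectivity is the Serre dual statement, and the claim is proved.

By the claim and $\operatorname{Ext}^1(N,N)=0$, both maps in
$$
\operatorname{Hom}(U,N)\to\operatorname{Hom}(T,N)\to\operatorname{Ext}^1(T,T)=H^1(\operatorname{End}_0T)\tag{4.8}
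$$
are onto.

Consider now matrices $f=(f_{il})$ of forms of degree $d_l-1$, close to $(\partial_iQ_l)$. Define
$$
X_f=\Big\{\sum_ix_if_{il}=0\ \text{ for all } l\Big\},\qquad
V_f=\ker\Big(f\colon T\mathbb P^q|_{X_f}\to\bigoplus_l\mathcal O(d_l)\Big).
$$
This is a family of pairs with trivial determinant. It realizes all polynomial deformations of $X$, and hence all of $H^1(T)$. By projective normality, each element of $\operatorname{Hom}(U,N)$ is given by a variation of $f$ that fixes $X$ to first order. By (4.8), these variations realize all of $H^1(\operatorname{End}_0T)$. So the Kodaira–Spencer map is onto $H^1(\mathcal A)$. ∎

## 5. Application to supergravity

In this section we combine the previous estimates and compare the equations of motion with the Hull–Strominger system.

### 5.1. Calabi–Yau threefolds

**Theorem 5.1.** *Let $(X,g_0)$ be a compact Ricci-flat Kähler threefold with holonomy $SU(3)$, and fix the inner product on $\mathfrak{su}(3)$. There are constants $\delta,C>0$ with the following property.*

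*Let $0<\alpha'<\delta$, and let $(g,H,\phi,\theta,A)$ be a configuration satisfying (3.1) and (4.1), with any gauge bundle and any gauge connection $A$. Suppose that $\theta$ is transversally Yang–Mills, and that either $m(\theta)=0$ or $(X,TX)$ is unobstructed. Then the ground state $\epsilon$ satisfies*
$$
\int_X\mathrm{GS}\,|\epsilon|^2d\mu+\tfrac12\|\nabla^+\epsilon\|^2+\alpha'\|F\cdot\epsilon\|^2\le0,\qquad
\|\mathcal D\epsilon\|+\|R\cdot\epsilon\|\le C\|\nabla^+\epsilon\| .
$$
*In particular, if $\mathrm{GS}\ge0$, then $\mathrm{GS}=0$ and $\epsilon$ solves the Killing spinor equations (2.4).*

*Proof.* Estimate (4.4) holds by Proposition 4.5 or Proposition 4.6. Combining it with Proposition 4.2, Lemma 3.3 and (4.2), we obtain
$$
\|r\|\le C\|\psi\|+C\delta\|r\| .
$$
For small $\delta$ this gives $\|r\|\le C_1\|\psi\|$, with $C_1$ independent of $\alpha'$. Together with Proposition 3.2, this proves the second inequality. Decrease $\delta$ so that $\delta C_1^2\le\frac12$. The first inequality then follows from (3.2).

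If $\mathrm{GS}\ge0$, the three terms of the first inequality are nonnegative, so they all vanish. Since $\epsilon$ is nowhere zero, $\mathrm{GS}=0$. The second inequality gives the remaining equations in (2.4). ∎

By [Hu, St], a nonzero solution of (2.4) in dimension six is equivalent to the following data. The structure $J$ is integrable and has a holomorphic volume form $\Omega$ with $|\Omega|_g=e^{-2\phi}$. Moreover, with $\omega=g(J\cdot,\cdot)$,
$$
\begin{gathered}
d(|\Omega|_g\,\omega^2)=0,\qquad H=-d^c\omega,\\
F^{0,2}=0,\quad F\wedge\omega^2=0,\qquad R^{0,2}=0,\quad R\wedge\omega^2=0.
\end{gathered}\tag{5.1}
$$
Together with (2.1), this is the Hull–Strominger system with an instanton on the tangent bundle. Its solutions satisfy (2.2) and $\mathrm{GS}=0$ [Iv, GF2].

**Corollary 5.2.** *Let $0<\alpha'<\delta$, and consider a configuration satisfying (3.1) and (4.1).*

1. *It satisfies $\mathrm{GRic}=0$, $\mathrm{GS}=0$ and $m(\theta)=0$ if and only if it solves the Hull–Strominger system for $J$ and $(V,\theta^{0,1})$ is isomorphic to the holomorphic tangent bundle of $J$.*
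2. *If $X$ is a complete intersection in projective space, it satisfies $\mathrm{GRic}=0$ and $\mathrm{GS}=0$ if and only if it solves the Hull–Strominger system for $J$.*

*Proof.* Solutions of (2.2) have $Y(R)=0$. The direct implications therefore follow from Theorem 5.1, using Proposition 4.7 in the second case. In the first case $n=0$ and $\rho=0$, so $b=0$ by Proposition 4.5, and $u$ is the required isomorphism. The converse implications follow from [Iv, GF2] and the discussion after Definition 4.3. ∎

In particular, in these cases a vector bundle can be the gauge bundle of a large radius vacuum only if it admits a polystable holomorphic structure, for a complex structure and a balanced class near those of $X$. Non-trivial solutions in the range of the corollary exist for stable bundles with $c_1=0$ and the same second Chern class as $X$ [AG].

**Remark 5.3.** Some hypothesis on $\theta$ is needed in any result of this kind. Let $g$ be Ricci-flat and let $\theta$ be any Yang–Mills connection. Then $A=\theta$, $H=0$, $\phi=0$ solves all the equations of motion, whether or not $\theta$ is an instanton.

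### 5.2. The Hull connection

In the physical theory, $\theta$ agrees up to $O(\alpha')$ with the Hull connection $\nabla^-=\nabla^g-\frac12g^{-1}H$. With this choice the inequality of Theorem 5.1 holds up to an error of order $\alpha'^3$, on any $X$ and without any field equation. Here $P_T$ is the bundle of oriented orthonormal frames, and $R^\pm$ is the curvature of $\nabla^\pm$.

**Theorem 5.4.** *Let $\Lambda>0$ and $0<\alpha'\le1$. Consider a configuration satisfying (3.1), $\|R-R^-\|_{L^4}\le\Lambda\alpha'$ and $\|F\|_{L^4}\le\Lambda$. Then*
$$
\int_X\mathrm{GS}\,|\epsilon|^2d\mu+\tfrac12\|\nabla^+\epsilon\|^2+\alpha'\|F\cdot\epsilon\|^2\le C_\Lambda\,\alpha'^3 .
$$

*Proof.* The tensors $R^-(Z_1,Z_2,Z_3,Z_4)$ and $R^+(Z_3,Z_4,Z_1,Z_2)$ differ by a constant multiple of $dH$ [Bi]. The action of $R^+(Z_3,Z_4)$ on $\epsilon$ is a commutator of covariant derivatives. Hence
$$
\|R^-\cdot\epsilon\|\le C(\|\psi\|_{H^1}+\|dH\|).
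$$
By (2.1), $\|dH\|\le C_\Lambda\alpha'$. By Lemma 3.1, $\psi$ is bounded in $H^3$, so interpolation gives $\|\psi\|_{H^1}\le C\|\psi\|^{2/3}$. Using Young's inequality,
$$
\alpha'\|R\cdot\epsilon\|^2\le C\alpha'\|\psi\|^{4/3}+C_\Lambda\alpha'^3\le\tfrac12\|\psi\|^2+C_\Lambda\alpha'^3 .
$$
Now apply (3.2). ∎

### 5.3. Manifolds with nonzero $\hat A$-genus

When the index theorem provides a harmonic spinor, no reference metric is needed. Let $M$ be as in Section 2, of dimension divisible by four, and oriented so that $\hat A(M)>0$. Given a configuration, let $\sigma$ be the infimum of $\|\mathcal D\eta\|/\|\eta\|$ over nonzero sections $\eta$ of $S^+\otimes\operatorname{ad}P_T$.

**Theorem 5.5.** *Suppose that a configuration on $M$ satisfies $Y(R)=0$, $\mathrm{GS}\ge0$ and*
$$
2\alpha'\sup_M|R|^2<\sigma^2 .
$$
*Then $\mathrm{GS}=0$, and the Killing spinor equations (2.4) have a nonzero solution.*

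*Proof.* The operator $\mathcal D$ has index $\hat A(M)$, so there is a nonzero section $\epsilon$ of $S^+$ with $\mathcal D\epsilon=0$. Lemma 2.2 and $\sum_k|i_kR|^2=2|R|^2$ give
$$
\sigma^2\|R\cdot\epsilon\|^2\le4\Big\|\sum_k(i_kR)\cdot\nabla^+_k\epsilon\Big\|^2\le8\sup_M|R|^2\,\|\nabla^+\epsilon\|^2 .
$$
Inserting this in Lemma 2.1,
$$
0\ge4\Big(1-\frac{2\alpha'\sup_M|R|^2}{\sigma^2}\Big)\|\nabla^+\epsilon\|^2+\alpha'\|F\cdot\epsilon\|^2+\int_M\mathrm{GS}\,|\epsilon|^2d\mu .
$$
All three terms vanish. Hence $\epsilon$ is parallel and nowhere zero, $\mathrm{GS}=0$, and $R\cdot\epsilon=0$ by the first estimate. ∎

For example, take a hyperkähler K3 surface, with its Levi-Civita connection regarded as an $SU(2)$-connection. On $S^+\otimes\operatorname{ad}P_T$ the square of the Dirac operator is the rough Laplacian. It has no kernel, because the connection is irreducible. So $\sigma$ is bounded below near these data, and for small $\alpha'$ every nearby solution of the equations of motion is supersymmetric, again for an arbitrary gauge field.
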